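\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}
\newenvironment{demo}[1][Proof]{\noindent{\bf #1: }}{\hfill $\square$ \medskip}

\title{Paratangencies and infinitely many sinks\\ along prescribed perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We ask whether infinitely many sinks of a sectionally dissipative $C^\infty$ diffeomorphism of a $d$-dimensional manifold can survive a perturbation that is chosen in advance. We prove that they can. Given countably many non-degenerate families $(\Phi_a)$ of perturbations, each with fewer than $d$ parameters, there is a dense set of maps $f$ in the sectionally dissipative Newhouse domain such that, for each of the families, $\Phi_a\circ f$ has infinitely many sinks of a common period for all small $a$. Only the map is adjusted, not the dependence on $a$. In particular, for dissipative surface diffeomorphisms the Newhouse phenomenon can be stable in a dense set of directions at once.

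The number $d$ is the exact threshold. If a generic family $(\Phi_a)$ has at least $d$ parameters, then for \emph{every} smooth $f$ and almost every $a$ the map $\Phi_a\circ f$ has finitely many periodic points of each period. With more than $d$ parameters, all these points are hyperbolic.

\tableofcontents

\section{Introduction}

A homoclinic tangency to a sectionally dissipative saddle is accumulated by open regions in which a generic diffeomorphism has infinitely many sinks \cite{N74},\cite{N79},\cite{PV}. A residual set may have zero measure, and it has long been asked whether this phenomenon can occur with positive probability \cite{TLY},\cite{Palis}. In the settings of \cite{TLY},\cite{GK}, the probability is zero for sinks that make a bounded number of rounds near the tangency. On the other hand, there are open sets of families in which a generic family has infinitely many sinks for almost all parameter values \cite{B16},\cite{B17},\cite{BB}. These examples use expansion of two-dimensional areas. They do not apply to area-contracting surface diffeomorphisms or, more generally, to the sectionally dissipative case.

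In that case it is known that infinitely many sinks can be continued simultaneously along certain submanifolds of the space of maps \cite{CCE},\cite{BMP}. Mints and Turaev \cite{MT} recently proved that any smooth finite-parameter family meeting the sectionally dissipative Newhouse domain can be perturbed so as to have infinitely many sinks for an open set of parameter values. In all these results, the way in which the map depends on the parameters is an outcome of the construction.

The usual method of proving that a property has probability one works in the opposite order. Following Hunt, Sauer and Yorke \cite{HSY}, one first fixes a family of perturbations, called a probe. One then shows that, starting from \emph{every} map, almost every perturbation has the property. This raises the question of whether infinitely many sinks can persist along a probe that we are not allowed to modify.

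We answer it in the affirmative for non-degenerate probes with fewer parameters than the dimension of the manifold (Theorem \ref{thm1}). Along such a probe one can, in fact, realize any given family of interval diffeomorphisms (Theorem \ref{thm2}). We also show that neither result survives when the number of parameters reaches the dimension (Theorem \ref{thm3}).

\subsection{Coexistence of infinitely many attractors}

\textbf{Newhouse regions.} Let $\mathcal M$ be a closed manifold of dimension $d\ge2$. Unless stated otherwise, maps are $C^\infty$ and density refers to the $C^\infty$ topology. A saddle periodic orbit $L$ is \textit{sectionally dissipative} if it has a single unstable multiplier $\gamma$ and $\lambda|\gamma|<1$, where $\lambda$ is the largest modulus of its stable multipliers. As in \cite{MT}, we denote by $\mathcal{DN}(L)$ an open set of diffeomorphisms for which the continuation of $L$ is sectionally dissipative, and in which maps with a homoclinic tangency to $L$ are dense. Such sets exist on every $\mathcal M$ \cite{N79},\cite{PV}.

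\textbf{Probes.} Let $D^\ell$ be the closed unit ball in $\mathbb R^\ell$.

\begin{definition}
A probe with $\ell$ parameters is a smooth family $\Phi=(\Phi_a)_{a\in D^\ell}$ of diffeomorphisms of $\mathcal M$ with $\Phi_0=id$. It is effective if the linear map $\partial_a\Phi_a(z)|_{a=0}:\mathbb R^\ell\to T_z\mathcal M$ is injective for a dense set of points $z$.
\end{definition}

For $\ell\le d$, a generic probe is effective. A simple example on a torus is the translation in a fixed direction $e$, for which $\Phi_a\circ f=f+ae$.

\begin{theorem}\label{thm1}
Let $\Phi^1,\Phi^2,\ldots$ be effective probes, each with fewer than $d$ parameters. Then $\mathcal{DN}(L)$ contains a dense set of diffeomorphisms $f$ with the following property. For every $i$ there is $\delta_i>0$ such that $\Phi^i_a\circ f$ has infinitely many sinks for all $\|a\|\le\delta_i$. For each $i$, these sinks have a common period and depend smoothly on $a$.
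\end{theorem}

Thus no effective probe with fewer than $d$ parameters can show that the finiteness of the number of sinks is prevalent in $\mathcal{DN}(L)$. Taking as probes the flows $(\Phi^v_a)$ of a countable dense set of vector fields $v$ with nowhere dense zero sets, we obtain the following corollary, which covers surfaces.

\begin{corollary}
There are a dense set of vector fields $v$ and a dense set of maps $f\in\mathcal{DN}(L)$ such that, for each such pair, $\Phi^v_a\circ f$ has infinitely many sinks for all sufficiently small $a$.
\end{corollary}

\subsection{Paratangencies and universal dynamics}

The sinks of Theorem \ref{thm1} lie on periodic arcs, and the dynamics on these arcs can be prescribed.

\begin{theorem}\label{thm2}
Let $\Phi$ be an effective probe with $\ell<d$ parameters. Let $(\phi_Z)_{Z\in\mathbb R^\ell}$ be a smooth family of diffeomorphisms of $\mathbb R$ equal to the identity outside $[-1,1]$. Then, for a dense set of $f\in\mathcal{DN}(L)$, there are $\delta>0$, an integer $\omega\ge1$, and a smooth family of embeddings $P_a:[-1,1]\to\mathcal M$ such that
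\begin{equation}\label{conj}
(\Phi_a\circ f)^{\omega}\circ P_a=P_a\circ\phi_{a/\delta}\qquad\text{for all }\|a\|\le\delta .
\end{equation}
The derivative of $(\Phi_a\circ f)^{\omega}$ induces a map of norm less than $1/2$ on the normal bundle of the arc $P_a([-1,1])$.
\end{theorem}

This is the counterpart, for a prescribed probe, of Theorem 9 of \cite{MT}. The new observation is the following. If $\ell<d$, the local unstable curves of $L$ for different values of $a$ can be made to sweep out an embedded $(\ell+1)$-dimensional surface. A point of this surface determines the value of $a$. Hence a perturbation of the single map $f$ can act on the unstable curve as an arbitrary small perturbation that depends on $a$ (Lemma \ref{ext}).

We use this to create a homoclinic tangency of high order which also splits to high order in $a$. In the terminology of \cite{MT}, this is a paratangency; see also \cite{B16},\cite{Turaev}. The scheme of merging two tangencies into a more degenerate one is due to Gonchenko, Turaev and Shilnikov \cite{GTS}, and its use for removing powers of $a$ one at a time is taken from \cite{MT}. Our perturbations act exactly as required only on one surface, so we give a complete proof adapted to them.

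\subsection{The number of parameters}

The restriction $\ell<d$ is not a defect of the method.

\begin{theorem}\label{thm3}
For a generic probe $\Phi$ with $\ell$ parameters and for every $C^\infty$ diffeomorphism $f$ of $\mathcal M$, the following holds for Lebesgue almost every $a\in D^\ell$:
\begin{enumerate}
\item if $\ell\ge d$, then $\Phi_a\circ f$ has finitely many periodic points of each period;
\item if $\ell>d$, then all periodic orbits of $\Phi_a\circ f$ are hyperbolic.
\end{enumerate}
\end{theorem}

The residual set of probes does not depend on $f$, and one finite-dimensional probe serves all periods. Hyperbolicity of periodic orbits is known to be prevalent \cite{HSY},\cite{Kal}, but the dimension of the probes used in \cite{HSY} grows with the period. Genericity cannot be dropped: for the full group of translations of a torus and $f=-id$, every map $f+a$ is an involution.

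The proof compares the numbers of Taylor coefficients of functions of $\ell$ and of $d$ variables, as in the classical arguments around Hilbert's thirteenth problem \cite{Vit}. Theorems \ref{thm1} and \ref{thm3} together give a sharp dichotomy.

\begin{corollary}
Let $\Phi$ be a generic probe with $\ell$ parameters. There exists $f$ such that $\Phi_a\circ f$ has infinitely many sinks of a common period, for a set of $a$ of positive measure, if and only if $\ell<d$.
\end{corollary}

\textbf{What is not proved.} The main problem in this subject is to decide whether infinitely many sinks are typical in $\mathcal{DN}(L)$. We do not solve it. Theorem \ref{thm1} gives a dense set of maps and small balls of parameters. It gives neither genericity nor full measure, and it does not cover the analytic case. Theorem \ref{thm3} shows that a positive answer to the next question would require sinks of unbounded period.

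\begin{question}
Let $\Phi$ be a generic probe with at least $d$ parameters. Is there an area-contracting, or sectionally dissipative, $f$ such that $\Phi_a\circ f$ has infinitely many sinks for a set of $a$ of positive measure?
\end{question}

\section{Homoclinic tangencies along a probe}

In Sections 2 and 3, $\Phi$ is an effective probe with $\ell<d$ parameters and $f_a=\Phi_a\circ f$. The map $f$ has a sectionally dissipative saddle $L$ of period $p$ with a homoclinic tangency. We fix integers $r\ge 2$ and $N\ge3$, and measure perturbations of $f$ in $C^r$. We also fix $k$ much larger than $r+N$. Each construction below loses a bounded number of the $k$ available derivatives, and these losses do not accumulate.

\subsection{Local map}

We use two known results.

\begin{proposition}[\cite{MT}, Theorem 1; \cite{GTS} for $d=2$]\label{many}
If a saddle $L$ of a smooth diffeomorphism has a homoclinic tangency, then an arbitrarily $C^\infty$-small perturbation creates infinitely many orbits of corank-1 quadratic homoclinic tangency to $L$.
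\end{proposition}

\begin{proposition}[\cite{Takens},\cite{IY}]\label{lin}
Let $(T_a)$ be a smooth family of local diffeomorphisms, and let $T_0$ have a hyperbolic fixed point. Suppose that none of its multipliers equals a product of two or more multipliers, repetitions allowed. Then, for every finite $k$ and all small $a$, the map $T_a$ is linear near the continuation of this point in a chart which is $C^k$ jointly in the point and in $a$.
\end{proposition}

Put $U=\{\|x\|\le2,\ |y|\le2|\gamma|\}$ and $U_0=\{\|x\|\le1,\ |y|\le1\}$, where $(x,y)\in\mathbb R^{d-1}\times\mathbb R$.

\begin{lemma}\label{prep}
Let $K\in\mathbb N$. After an arbitrarily small perturbation of $f$, there is a $C^k$ family of charts $\Xi_a:U\to\mathcal M$ near a point $O\in L$ with the following properties.

\textbf{C1.} On $U_0$, the local map $T_a=f_a^p$ is $(x,y)\mapsto(A(a)x,\gamma(a)y)$, where $\|A(0)\|=\lambda$ and $\gamma(0)=\gamma$. The eigenvalues of $A(0)$ of modulus $\lambda$ are one simple real eigenvalue or one simple non-real pair. The sets $f^j(\Xi_0(U))$, $0\le j<p$, are disjoint.

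\textbf{C2.} The map $(a,y)\mapsto\Xi_a(0,y)$ is an immersion at the points with $a=0$.

\textbf{C3.} There are $K$ distinct orbits of quadratic homoclinic tangency to $L$, each containing a point $M^-=\Xi_0(0,y^-)$ with $1<|y^-|<|\gamma|$.
\end{lemma}

\begin{demo}
Proposition \ref{many} gives $K$ quadratic tangencies. After any further sufficiently small perturbation, each of them can be restored, independently of the others, by a small translation supported near one of its points. So we may also assume that the multipliers are simple, are non-resonant, and have distinct moduli apart from conjugate pairs.

Let $\pi_s$ be the projection of $T_O\mathcal M$ onto the stable subspace along the unstable one. Write
\[
\mathbf v=\partial_af_a^p(O)|_{a=0}=\mathbf v_0+\mathbf v_1,\qquad \mathbf v_0=\partial_a\Phi_a(O)|_{a=0}.
\]
The term $\mathbf v_1$ involves the probe only at the other points of $L$. We conjugate $f$ by a diffeomorphism close to the identity so as to move $O$ to a point where $\mathbf v_0$ is injective.

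Next, we conjugate $f$ by a diffeomorphism that is supported near $O$, fixes $O$, and has derivative $B$ there. In the coordinates transported by this conjugacy, $f$ is unchanged and $\mathbf v$ becomes $B^{-1}\mathbf v_0+\mathbf v_1$. Since $\ell\le d-1$, the map $\pi_s(B^{-1}\mathbf v_0+\mathbf v_1)$ is injective when $B^{-1}$ is a large multiple of an isomorphism taking the image of $\mathbf v_0$ into the stable subspace. Injectivity is the non-vanishing of a polynomial in $B^{-1}$. Hence it holds for some $B$ arbitrarily close to the identity.

The continuation of $O$ has velocity $(I-Df^p(O))^{-1}\mathbf v$, and the stable component of this velocity is now injective. In the chart of Proposition \ref{lin}, with the stable and unstable blocks separated, this gives C2 at $y=0$. We choose the norm in which $\|A(0)\|=\lambda$ and shrink the chart by a linear rescaling. This gives C1 and C2. A generic choice of the scale of $y$ gives C3.
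\end{demo}

From now on we modify $f$ only near the points $M^-$. Such modifications do not affect C1 and C2.

\subsection{Global map}

Let $\Gamma$ be a homoclinic orbit with a point $M^-$ as in C3. Choose $q$ such that $f^q(M^-)=\Xi_0(x^+,0)$ with $\|x^+\|<1$. The \textit{global map} is the germ at the origin of
\[
G(a,x,t)=\big(X(a,x,t),\,g(a,x,t)\big)=\Xi_a^{-1}\circ f_a^q\circ\Xi_a(x,y^-+t).
\]
The \textit{splitting function} is $h(a,t)=g(a,0,t)$. Thus $h(0,0)=0$, and $\Gamma$ is a tangency when $h_t(0,0)=0$. If the tangency is quadratic, the critical value of $t\mapsto h(a,t)$ is a function of $a$, which we call the \textit{offset} of $\Gamma$.

For a tangency, put $b=X_t(0,0,0)$ and $c=g_x(0,0,0)$. Let $E$ be the invariant subspace of $A(0)$ that corresponds to the eigenvalues of modulus $\lambda$. We call the tangency \textit{regular} if the spectral projection of $b$ onto $E$ is non-zero and $c|_E\ne0$.

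By changing $Df$ at $M^-$ we can replace the derivative of $G$ in $(x,t)$ by any nearby matrix with $g_t=0$. So we may assume that the $K$ tangencies in C3 are regular.

\subsection{Perturbations that read the parameter}

Put $\iota(a,t)=\Xi_a(0,y^-+t)$. We compute norms in a fixed smooth chart around $M^-$.

\begin{lemma}\label{ext}
For every neighborhood $V$ of $M^-$ there are an arbitrarily small box $Q=\{\|a\|\le\rho,\ |t|\le\rho\}$ and a constant $C$ with the following property. Let $1\le j\le k$. Let $P,P':Q\to\mathcal M$ be sufficiently $C^j$-close to $\iota$ and equal near $\partial Q$. Then there is a diffeomorphism $\Psi$, supported in $V$ and as smooth as $P$ and $P'$, such that
\[
\Psi\circ P=P',\qquad \|\Psi-id\|_{C^j}\le C\|P'-P\|_{C^j}.
\]
\end{lemma}

\begin{demo}
By C2, the image of $D\iota(0)$ has a complement $W$ of dimension $d-\ell-1$. For small $Q$, the map $(z,\nu)\mapsto P(z)+\nu$ embeds the product of $Q$ and a fixed small ball of $W$ into $V$. This embedding and its inverse are bounded in $C^j$ uniformly in $P$. Take a cut-off function $\zeta$ on the ball with $\zeta(0)=1$. Set
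\[
\Psi(P(z)+\nu)=P(z)+\nu+\zeta(\nu)\big(P'(z)-P(z)\big),
\]
and let $\Psi$ be the identity elsewhere. If $W=\{0\}$, the variable $\nu$ is absent.
\end{demo}

We take $V$ and $Q$ so small that, for $\|a\|\le\rho$, the set $V$ is disjoint from $f_a^j(V)$ for $0<j\le q$ and from $f_a^j(\Xi_a(U_0))$ for $0\le j<p$. For $\tilde f=f\circ\Psi$ we then have $\tilde f_a^{\,q}=f_a^q\circ\Psi$ on $V$. Note that $\Psi$ does not depend on $a$.

Let $\chi(a,t)\in\mathbb R^{d-1}$ and $w(a,t)\in\mathbb R$ be small functions. Apply Lemma \ref{ext} to
\[
P(a,t)=\Xi_a(\chi,y^-+t),\qquad P'(a,t)=f_a^{-q}\circ\Xi_a\big(G(a,\chi,t)+(0,w)\big),
\]
with $w$ multiplied by a fixed cut-off function. We obtain a perturbation of $f$, of size $O(\|w\|)$, whose global map satisfies
\begin{equation}\label{add}
\widetilde G(a,\chi(a,t),t)=G(a,\chi(a,t),t)+(0,w(a,t))
\end{equation}
in a neighborhood of the origin that does not depend on $\chi$ and $w$. Off the surface $x=\chi(a,t)$ we only know that $\widetilde G-G=O(\|w\|)$, together with derivatives.

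\section{Paratangencies of all orders}

In this section we prove the following

\begin{proposition}\label{flat}
After an arbitrarily $C^r$-small smooth perturbation of $f$, conditions C1 and C2 hold, and there is a homoclinic orbit whose splitting function has zero derivatives of all orders less than $N$ at $(a,t)=0$.
\end{proposition}

All congruences and ideals below refer to Taylor polynomials at the origin. We write $\mathfrak m$ for the ideal generated by $a_1,\ldots,a_\ell$.

\subsection{Double-round homoclinic orbits}\label{double}

Let $\Gamma_1$ and $\Gamma_2$ be distinct regular tangencies, and let $\Gamma_2$ be quadratic. We mark their data by the indices $1$ and $2$, and write $s$ for the variable $t$ of $\Gamma_2$. For $\Gamma_1$ we allow a change of the variable $t$ to $t-t_1(a)$, where $t_1(0)=0$. Formula \eqref{add} applies equally in the shifted variable.

By the Morse lemma with parameters, there are functions $S$ and $e$ with
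\begin{equation}\label{morse}
g_2\big(a,x,S(a,x,\sigma)\big)=\pm\big(\sigma^2-e(a,x)\big),\qquad S(0)=0,\quad S_\sigma(0)\ne0 .
\end{equation}
Up to sign, $e(a,0)$ is the offset of $\Gamma_2$ and $e_x(0,0)=c_2$. A small change of $g_2$ changes $S$ and $e$ by a proportional amount.

By regularity, $c_2A(0)^nb_1=\lambda^n\big(C\cos(n\varphi+\varphi_0)+o(1)\big)$. Either $\varphi\notin\pi\mathbb Z$ and $C\neq0$, or the main term has constant non-zero modulus. So we may let $n\to\infty$ along a sequence for which
\begin{equation}\label{lower}
|c_2A(0)^nb_1|\ge \mathrm{const}\cdot\lambda^n .
\end{equation}

We write $O^*(\rho_n)$ for a sequence of germs whose Taylor coefficients, up to the order we need, are $O(n^C\rho_n)$ for some $C$. A sequence is \textit{negligible} if it is $O^*(\theta^n)$ for some $\theta<1$. For example,
\[
\xi_n(a,t):=A(a)^nX_1(a,0,t)=O^*(\lambda^n),\qquad \gamma(a)^{-n}=O^*(|\gamma|^{-n}).
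\]
The function $\xi_n$ also tends to zero with its derivatives on a fixed neighborhood of the origin.

We make two perturbations, determined by negligible polynomials $w_2(a)$ and $w_1(a,t)$ of bounded degree.

\textit{Step 1.} Apply \eqref{add} to $\Gamma_2$, with $\chi=\xi_n(a,0)$ and $w=\mp w_2(a)$. Let $\widetilde S,\tilde e$ be the functions \eqref{morse} for the perturbed map. They converge to $S,e$ exponentially fast. Put $\Theta(a,t)=\tilde e(a,\xi_n(a,t))$. On the surface $x=\xi_n(a,0)$ we have added to $g_2$ a function that does not depend on $s$. Therefore
\begin{equation}\label{theta}
\Theta(a,0)=e(a,\xi_n(a,0))+w_2(a),\qquad \partial_t\Theta=O^*(\lambda^n).
\end{equation}
Suppose that $\Theta(0,0)=\sigma_*^2$, where
\begin{equation}\label{sigma}
\mathrm{const}\cdot\lambda^n\le|\sigma_*|\to0 .
\end{equation}
Let $\sigma(a,t)$ be the branch of $\sqrt{\Theta}$ with $\sigma(0,0)=\sigma_*$, and define
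\begin{equation}\label{Y}
Y_n(a,t)=\gamma(a)^{-n}\Big(y_2^-+\widetilde S\big(a,\xi_n(a,t),\sigma(a,t)\big)\Big).
\end{equation}
The map $T_a^n$ takes the point $(X_1(a,0,t),Y_n(a,t))$ to the zero set of $\tilde g_2$. So this point lies on $W^s(L)$.

\textit{Step 2.} Apply \eqref{add} to $\Gamma_1$, with $\chi=0$ and $w=w_1$. Put
\[
H=h_1+w_1-Y_n .
\]

\begin{lemma}\label{splice}
Suppose that \eqref{sigma} holds and $H(0,0)=H_t(0,0)=0$. Then, for large $n$, the orbit of $M_1^-$ under the perturbed map is a regular homoclinic tangency. Its splitting function equals $H$ times a non-vanishing function. The perturbation tends to zero as $n\to\infty$ and does not affect any given finite collection of other homoclinic orbits. It can be made $C^\infty$ without changing the Taylor coefficients of the new global map up to the order we need.
\end{lemma}

\begin{demo}
Choose the supports $V_1,V_2$ so small that $V_i$ meets the orbits under consideration only at $M_i^-$. Since $|y_2^-|<|\gamma|$, the iterates $T_0^j(X_1(0),Y_n(0))$ with $0\le j<n$ lie in $U_0$. So the new global map is $\widetilde G_2\circ T_a^n\circ\widetilde G_1$, and the new splitting function is
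\[
\tilde g_2\big(a,\xi_n(a,t),\gamma(a)^n(h_1+w_1)-y_2^-\big).
\]
This expression vanishes when $h_1+w_1$ is replaced by $Y_n$. At the point in question, $|\partial_s\tilde g_2|\asymp|\sigma_*|\ne0$. Hence the expression is $H$ times a non-vanishing function.

We check regularity at $a=0$. The new covector $c$ equals
\[
\partial_x\tilde g_2\,A^n\,\partial_x\widetilde X_1+\partial_s\tilde g_2\,\gamma^n\,\partial_x\tilde g_1 .
\]
The first term is $O(\lambda^n)$, while the second has size $|\sigma_*\gamma^n|$. By \eqref{sigma}, the line spanned by $c$ tends to the line spanned by $c_1$.

The map $T^n\circ\widetilde G_1$ takes the vector $\partial_t$ to a vector $(A^nb_1,\beta)$. Since the orbit is a tangency, this vector lies in the kernel of $d\tilde g_2$. By \eqref{lower}, $|\beta|\asymp\lambda^n/|\sigma_*|$, which is much larger than $\|A^nb_1\|$. So the new vector $b$ is $\beta(b_2+o(1))$. Thus the new tangency is regular.

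Finally, the new orbit meets each $V_i$ once. We replace each of the two finitely smooth diffeomorphisms $\Psi$ by a close $C^\infty$ one that has the same jet at the corresponding point.
\end{demo}

\subsection{Order of paratangency}

Order the monomials in $a$ by degree, and lexicographically within each degree. For a multi-index $i\ne0$, let $I_i$ be the ideal spanned by $a^i$ and all later monomials. Let $I_i^+$ be the ideal spanned by the later monomials only. Note that $\mathfrak m I_i\subset I_i^+$.

\begin{lemma}\label{step1}
Let $0<|i|<N$. Let $\Gamma_1,\Gamma_2$ be regular quadratic tangencies with offsets in $I_i$. Then an arbitrarily small perturbation near $M_1^-$ and $M_2^-$ produces a regular quadratic tangency with offset in $I_i^+$.
\end{lemma}

\begin{demo}
We may assume that neither offset lies in $I_i^+$. Shift $t$ to the critical point of $h_1$. Then
\[
h_1=\eta(a)+t^2u(a,t),\qquad \eta\equiv\alpha_1a^i,\qquad e(a,0)\equiv\alpha_2a^i\pmod{I_i^+},
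\]
where $u(0,0)$, $\alpha_1$ and $\alpha_2$ are non-zero. Put
\[
\sigma_*=\kappa\gamma^{-n},\qquad \kappa=\frac{\alpha_2S_\sigma(0)}{2\alpha_1}.
\]
Condition \eqref{sigma} holds because $\lambda|\gamma|<1$. Let $w_2$ be the Taylor polynomial modulo $I_i^+$ of
\[
\sigma_*^2+e(a,0)-e(a,\xi_n(a,0)).
\]
It is negligible. By \eqref{theta}, $\Theta(a,0)\equiv\sigma_*^2+\alpha_2a^i$, and so
\[
\sigma(a,0)\equiv\sigma_*+\frac{\alpha_2}{2\sigma_*}a^i\pmod{I_i^+}.
\]
Substituting this into \eqref{Y} and using the choice of $\kappa$, we get
\begin{equation}\label{e1}
Y_n(a,0)\equiv\alpha_1a^i+\text{negligible}\pmod{I_i^+}.
\end{equation}

Modulo $I_i$ we have $\sigma(a,0)\equiv\sigma_*$. Hence $\sigma_t(a,0)\equiv\Theta_t(a,0)/(2\sigma_*)=O^*(\lambda^n|\gamma|^n)$, and
\begin{equation}\label{e2}
\partial_tY_n(a,0)\equiv O^*(\lambda^n)\pmod{I_i}.
\end{equation}
At the origin, $\sigma_{tt}=\Theta_{tt}/(2\sigma_*)-\Theta_t^2/(4\sigma_*^3)$. Therefore
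\begin{equation}\label{e3}
\partial_t^2Y_n(0,0)=O\big(\lambda^n+(\lambda|\gamma|)^{2n}\big)\to0 .
\end{equation}

By \eqref{e1} and \eqref{e2}, there is a negligible polynomial $w_1$, affine in $t$, such that $H(a,0)\in I_i^+$ and $H_t(a,0)\in I_i$. By \eqref{e3}, $H_{tt}(0,0)\to2u(0,0)\ne0$. By Lemma \ref{splice}, the new splitting function $h$ has the same three properties: $h(a,0)\in I_i^+$, $h_t(a,0)\in I_i$, and $h_{tt}(0,0)\neq0$. Its critical value differs from $h(a,0)$ by a multiple of $h_t(a,0)^2$. So the new offset lies in $I_i^+$.
\end{demo}

\subsection{Order of tangency}

For $m\ge2$, we say that a tangency is \textit{of type $m$} if its splitting function lies in $\mathfrak m^N+(t^m)$ after a shift of $t$. A quadratic tangency with offset in $\mathfrak m^N$ is of type $2$.

\begin{lemma}\label{step2}
Let $2\le m<N$. Let $\Gamma_1$ be a regular tangency of type $m$, and let $\Gamma_2$ be a regular quadratic tangency with offset in $\mathfrak m^N$. Then an arbitrarily small perturbation near $M_1^-$ and $M_2^-$ produces a regular tangency of type $m+1$.
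\end{lemma}

\begin{demo}
All congruences in this proof are modulo $\mathfrak m^N$. In the shifted variable, $h_1\equiv u(a)t^m+O(t^{m+1})$. By adding a small multiple of $t^m$ with the help of \eqref{add}, we may assume that $u(0)\ne0$. Put
\[
\Lambda_n(a)=e_x(a,0)\,A(a)^n\,\partial_tX_1(a,0,0).
\]
By \eqref{lower}, both $\Lambda_n/\lambda^n$ and its reciprocal are $O^*(1)$. Define $\sigma_0(a)$ and $\tau(a)$ by
\begin{equation}\label{choice}
\sigma_0^{2m-1}=\binom{1/2}{m}\frac{S_\sigma(a,0,0)\,\Lambda_n(a)^m}{u(a)\,\gamma(a)^n},\qquad \tau=\frac{\sigma_0^2}{\Lambda_n}.
\end{equation}
The root is of odd order, so no sign condition arises. We have
\[
|\sigma_0(0)|\asymp\big(\lambda^m|\gamma|^{-1}\big)^{\frac{n}{2m-1}},\qquad |\tau(0)|\asymp\big(\lambda\gamma^{-2}\big)^{\frac n{2m-1}} .
\]
The ratios $\sigma_0/\sigma_0(0)$ and $\tau/\tau(0)$, as well as their reciprocals, are $O^*(1)$. Thus $\sigma_0$ and $\tau$ are negligible. Moreover, $\sigma_*=\sigma_0(0)$ satisfies \eqref{sigma}, because $\lambda^{m-1}|\gamma|<1$.

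Let $w_2$ be the Taylor polynomial modulo $\mathfrak m^N$ of
\[
\sigma_0^2+e(a,0)-e(a,\xi_n(a,0)).
\]
It is negligible. Since $e(a,0)\equiv0$, formula \eqref{theta} gives $\Theta(a,0)\equiv\sigma_0^2$. Also,
\[
\Theta_t(a,0)=\Lambda_n(1+\text{negligible}),\qquad \partial_t^j\Theta(a,0)=O^*(\lambda^n)\quad\text{for } j\ge2 .
\]

Substitute $t=\tau(a)\vartheta$, and let $\varepsilon_n$ stand for various negligible germs in $(a,\vartheta)$. Then $\Theta\equiv\sigma_0^2(1+\vartheta+\vartheta\varepsilon_n)$. Consequently,
\[
\sigma\equiv\sigma_0\big(\sqrt{1+\vartheta}+\vartheta\varepsilon_n\big),\qquad \xi_n(a,\tau\vartheta)-\xi_n(a,0)=\sigma_0\vartheta\varepsilon_n .
\]
The second relation holds because $\lambda^n|\tau(0)|\asymp\sigma_0(0)^2$. By \eqref{Y},
\[
Y_n(a,\tau\vartheta)\equiv Y_n(a,0)+\gamma(a)^{-n}\sigma_0S_\sigma(a,0,0)\big(\sqrt{1+\vartheta}-1+\vartheta\varepsilon_n\big).
\]
By \eqref{choice}, for $1\le j\le m$ the coefficient of $t^j$ in $Y_n$ is congruent to
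\[
u(a)\,\tau^{m-j}\left(\binom{1/2}{j}\Big/\binom{1/2}{m}+\text{negligible}\right).
\]
This is negligible for $j<m$, and it differs from $u(a)$ by a negligible term for $j=m$. The term $Y_n(a,0)$ is also negligible modulo $\mathfrak m^N$. Hence there is a negligible polynomial $w_1$ with $H\in\mathfrak m^N+(t^{m+1})$. It remains to apply Lemma \ref{splice}.
\end{demo}

\begin{demo}[Proof of Proposition \ref{flat}]
Let $J$ be the number of non-constant monomials in $a$ of degree less than $N$. Start with $K=(N-1)2^J$ regular quadratic tangencies. Their offsets lie in $\mathfrak m$. Group them in pairs and apply Lemma \ref{step1} to each pair in turn. This halves the number of tangencies and removes the first monomial from their offsets.

After $J$ such rounds, we have $N-1$ regular quadratic tangencies with offsets in $\mathfrak m^N$. Applying Lemma \ref{step2} $N-2$ times gives a tangency of type $N$. Its splitting function contains no monomials of total degree less than $N$, and this property is not affected by a shift of $t$. There are finitely many perturbations, and each is arbitrarily small.
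\end{demo}

\section{Universal dynamics and sinks}

In this section we derive Theorems \ref{thm1} and \ref{thm2}. As in \cite{MT}, we prescribe an invariant arc first, and then adjust the global map to it.

\begin{lemma}\label{arc}
Let $f\in\mathcal{DN}(L)$, and let $\Phi$ and $(\phi_Z)$ be as in Theorem \ref{thm2}. Let $F$ be a compact set that is disjoint from $W^s(L)$ for all maps close to $f$. Then there are maps arbitrarily $C^\infty$-close to $f$ that satisfy the conclusion of Theorem \ref{thm2}, and for which the orbit of the arc $P_0([-1,1])$ is disjoint from $F$ and from $L$. Every periodic point in the arc $P_a([-1,1])$ that is fixed by the $\omega$-th iterate has minimal period $\omega$.
\end{lemma}

\begin{demo}
Fix $r$ and put $N=r+1$. By the definition of $\mathcal{DN}(L)$, we may assume that $f$ has a homoclinic tangency, and then that it is the map given by Proposition \ref{flat}. Let $\Gamma$ be the corresponding homoclinic orbit. Its closure lies in $W^s(L)$, so it is disjoint from $F$.

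Choose $V$ and $Q$ as in Lemma \ref{ext}, so small that on $Q$
\[
|\gamma(a)|>1,\qquad \|A(a)\|\,|\gamma(a)|<1,\qquad \|X(a,0,t)\|<1,\qquad |y^-+t|<|\gamma(a)| .
\]
For small $\delta>0$, put $\varphi_a(t)=\delta\phi_{a/\delta}(t/\delta)$. On $Q$, define
\begin{gather*}
R_n(a,t)=\Xi_a\Big(X(a,0,t),\ \gamma(a)^{-n}\big(y^-+\varphi_a(t)\big)\Big),\\
P_n(a,t)=T_a^n\big(R_n(a,\varphi_a^{-1}(t))\big),\qquad P_n'(a,t)=f_a^{-q}\big(R_n(a,t)\big).
\end{gather*}
By C1, for fixed $\delta$ and $n\to\infty$ we have $P_n\to\iota$ and $P_n'\to\iota^*$ in $C^r$, where
\[
\iota^*(a,t)=f_a^{-q}\circ\Xi_a(X(a,0,t),0).
\]
For each $n$, replace $R_n$ by a $C^\infty$ map so close to it that both convergences persist, with $P_n$ and $P'_n$ defined by the same formulas. Now $P_n$ and $P_n'$ are $C^\infty$.

Since $\iota=f_a^{-q}\circ\Xi_a(X,h)$, the difference $\iota^*-\iota$ has zero derivatives of all orders less than $N$ at the origin. Let $\zeta_\delta$ be the rescaling by $\delta$ of a fixed cut-off function, equal to $1$ for $\|a\|,|t|\le\delta$ and supported where $\|a\|,|t|\le2\delta$. Then
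\[
\limsup_{n\to\infty}\|\zeta_\delta\,(P_n'-P_n)\|_{C^r}=O(\delta).
\]
Take $\delta$ small and then $n$ large. Lemma \ref{ext} gives a $C^\infty$ diffeomorphism $\Psi$, arbitrarily $C^r$-close to the identity, with
\[
\Psi\circ P_n=P_n+\zeta_\delta(P_n'-P_n).
\]

Let $\tilde f=f\circ\Psi$ and $\omega=q+np$. For $\|a\|,|t|\le\delta$ we have $\tilde f_a^{\,q}(P_n(a,t))=R_n(a,t)$. The next $np$ steps start at points of the sets $f_a^j(\Xi_a(U_0))$, where $\Psi=id$. Therefore
\[
\tilde f_a^{\,\omega}(P_n(a,t))=P_n(a,\varphi_a(t)).
\]
This is \eqref{conj} with $P_a(t)=P_n(a,\delta t)$. The orbit returns to $V$ only at time $\omega$, which proves the claim about minimal periods. At $a=0$, the orbit of the arc misses $L$ and lies arbitrarily close to the closure of $\Gamma$. Hence it misses $F$.

In the chart $\Xi_a$, the derivative of $\tilde f_a^{\,\omega}$ along the arc is $\operatorname{diag}(A(a)^n,\gamma(a)^n)$ times a uniformly bounded matrix. So its second exterior power has norm $O\big((\|A(a)\||\gamma(a)|)^n\big)$, which tends to zero. Vectors tangent to the arc are stretched by a factor bounded away from zero uniformly in $n$. The norm of the induced map on the normal bundle is at most the ratio of these two quantities. So it tends to zero as well.
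\end{demo}

\begin{demo}[Proof of Theorem \ref{thm2}]
Apply Lemma \ref{arc} with $F=\varnothing$.
\end{demo}

\begin{demo}[Proof of Theorem \ref{thm1}]
Fix a diffeomorphism $\phi$ of $\mathbb R$, equal to the identity outside $[-1,1]$, such that:
\begin{itemize}
\item $\phi$ fixes $\pm\frac14$ and has infinitely many fixed points in $[-\frac14,\frac14]$ at which $\phi'<1$;
\item $\phi([-\frac12,\frac12])\subset(-\frac12,\frac12)$.
\end{itemize}
We use Lemma \ref{arc} with $\phi_Z\equiv\phi$. By normal contraction, each of these fixed points gives a sink of period $\omega$ for every $\|a\|\le\delta$. This proves the theorem for one probe.

To treat countably many probes, we protect each arc by a trapping box. Let $g$ be a map given by Lemma \ref{arc}. In tubular coordinates $(t,\nu)$ around the arc $P_0$, the map $g^\omega$ has the form
\[
(t,\nu)\mapsto\big(\phi(t)+O(\|\nu\|),\ B(t)\nu+O(\|\nu\|^2)\big),\qquad \|B(t)\|<\tfrac12 .
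\]
So a sufficiently thin box $\mathcal B=\{|t|\le\frac12,\ \|\nu\|\le\rho_0\}$ is mapped into its interior and is disjoint from $L$. Both properties persist for maps close to $g$. They imply that $W^s(L)$ misses $\mathcal B$ and all its iterates. Consequently, the orbit of $P_0([-\frac14,\frac14])$ has a compact neighborhood that misses $W^s(L)$ for all maps close to $g$.

Let $\mathcal U_0\subset\mathcal{DN}(L)$ be a non-empty open set and take $f_0\in\mathcal U_0$; in this paragraph and the next, subscripts of $f$ number the steps. We construct maps $f_i$, open sets $\mathcal U_i\ni f_i$, and compact sets $W_i\subset\operatorname{int}F_i$ such that:
\begin{enumerate}
\item $\overline{\mathcal U_i}\subset\mathcal U_{i-1}$, and $\operatorname{diam}\mathcal U_i<2^{-i}$ in a complete metric on $\mathrm{Diff}^\infty(\mathcal M)$;
\item $F_i\cap W^s(L)=\varnothing$ for every map in $\mathcal U_i$;
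\item for all small $a$, the map $\Phi_a^i\circ f_i$ has infinitely many sinks whose orbits lie in $\operatorname{int}W_i$;
\item $f_i=f_j$ on $W_j$ for $1\le j<i$.
\end{enumerate}

Suppose that $f_{i-1}$ is constructed. Apply Lemma \ref{arc} to $f_{i-1}$ and $\Phi^i$, with $F=\bigcup_{j<i}F_j$. We obtain a map $g$ close to $f_{i-1}$. Using a fixed cut-off function, let $f_i$ equal $f_{i-1}$ on $\bigcup_{j<i}W_j$ and equal $g$ outside $F$. If $g$ is close enough to $f_{i-1}$, then $f_i\in\mathcal U_{i-1}$. The orbit of the new arc misses $F$, so $f_i=g$ near this orbit. Hence $f_i$ has the same sinks for all small $a$, and it has a trapping box. This provides $W_i$, $F_i$ and $\mathcal U_i$.

The limit $f=\lim f_i$ lies in $\mathcal U_0$ and coincides with $f_i$ on $W_i$ for every $i$. By property 3, it is the required map.
\end{demo}

\section{Probes with many parameters}

In this section we prove Theorem \ref{thm3}. We write $f_a=\Phi_a\circ f$ again. A germ is \textit{flat} at a point if it vanishes there with all its derivatives.

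\subsection{Flat sections and degenerate jets}

The first lemma is a variant of the argument of A.\,P.~Morse \cite{Morse} used in the proof of Sard's theorem.

\begin{lemma}\label{section}
Let $\mathcal F$ be a smooth vector function on an open subset of $\mathbb R^\ell\times\mathbb R^d$. Let $\mathcal Z$ be its zero set, and let $\pi(a,z)=a$. If $\pi(\mathcal Z)$ is not a null set, then there are a point $a_0$ and a smooth germ $z(a)$ at $a_0$ such that $\mathcal F(a,z(a))$ is flat at $a_0$.
\end{lemma}

\begin{demo}
Let $\mathcal Y$ be a submanifold of the least dimension for which $\pi(\mathcal Z\cap\mathcal Y)$ is not null. Consider a point of $\mathcal Z\cap\mathcal Y$ at which $\mathcal F|_{\mathcal Y}$ is not flat. In local coordinates on $\mathcal Y$, some partial derivative (possibly of order zero) of some component of $\mathcal F$ vanishes at this point and has a non-zero differential there. So all such points lie in countably many hypersurfaces of $\mathcal Y$. By minimality, they project to a null set.

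By Sard's theorem, the critical points of $\pi|_{\mathcal Y}$ also project to a null set. Hence there is a regular point of $\pi|_{\mathcal Y}$ at which $\mathcal F|_{\mathcal Y}$ is flat. Take a local section of $\pi|_{\mathcal Y}$ through this point.
\end{demo}

Let $J^\mu$ be the space of $\mu$-jets of maps $(\mathbb R^d,0)\to(\mathbb R^d,0)$. The next lemma combines Tougeron's argument on sets of infinite codimension \cite{Toug} with a device of Artin and Mazur \cite{AM}.

\begin{lemma}\label{codim}
For all positive integers $j$ and $\varkappa$, there are $\mu$ and an algebraic set $\Sigma\subset J^\mu$ of codimension at least $\varkappa$ with the following property. If the $\mu$-jet of a smooth germ $R$ lies outside $\Sigma$, then $0$ is an isolated fixed point of $R^j$.
\end{lemma}

\begin{demo}
Let $\mathfrak n$ be the maximal ideal in the ring $\mathcal E$ of smooth germs at $0$. Let $I(R)$ be the ideal generated by the components of $R^j-id$. The condition
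\[
\dim\mathcal E/(I(R)+\mathfrak n^{\mu+1})>\mu
\]
is a rank condition on the $\mu$-jet of $R$, so it defines an algebraic set $\Sigma_\mu\subset J^\mu$. Outside $\Sigma_\mu$, Nakayama's lemma gives $\mathfrak n^\mu\subset I(R)$. So the fixed point is isolated. It also follows that $\Sigma_{\mu'}$ projects into $\Sigma_\mu$ for $\mu'>\mu$.

Every $\mu$-jet has an extension outside some $\Sigma_{\mu'}$. Indeed, add $(z_1^{\mu+1},\ldots,z_d^{\mu+1})$ to its polynomial representative. For the resulting map $R$, the top homogeneous part of $R^j-id$ has no non-trivial complex zeros. So all complex zeros of $R^j-id$ are isolated, and $\mathcal E/I(R)$ is finite-dimensional.

Apply this to one point of each irreducible component of $\Sigma_\mu$. For large $\mu'$, the set $\Sigma_{\mu'}$ meets the preimage of each component in a proper algebraic subset. Thus $\operatorname{codim}\Sigma_{\mu'}>\operatorname{codim}\Sigma_\mu$, and the codimensions tend to infinity.
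\end{demo}

\subsection{Counting Taylor coefficients}

Fix a countable atlas of $\mathcal M$. If $z$ and $f_a^n(z)$ lie in one of its charts, let $\mathcal J(a,z)\in J^\mu$ be the jet of $\zeta\mapsto f_a^n(z+\zeta)-f_a^n(z)$ in this chart.

\begin{lemma}\label{count}
Let $\Sigma\subset J^\mu$ be a semi-algebraic set of codimension at least $\varkappa\ge1$. Assume that either $\ell>d$, or $\ell=d$ and $\varkappa>nd$. Then, for a generic probe, for every $f$ and for almost every $a$, no point $z$ of minimal period $n$ has $\mathcal J(a,z)\in\Sigma$.
\end{lemma}

\begin{demo}
The set $\Sigma$ is covered by countably many sets $\{\varrho=0\}$, where $\varrho$ is a submersion from an open subset of $J^\mu$ to $\mathbb R^\varkappa$. It suffices to treat one $\varrho$ and one choice of charts along the orbit. Put
\[
\mathcal F(a,z)=\big(f_a^n(z)-z,\ \varrho(\mathcal J(a,z))\big)\in\mathbb R^{d+\varkappa}.
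\]
We consider $\mathcal F$ on the open set where $0<\|a\|<1$ and the points $f_a^i(z)$, $0\le i<n$, are distinct. By the assumption on $\ell$ and $\varkappa$, we can choose $\nu$ so large that
\begin{equation}\label{ineq}
\varkappa\binom{\nu+\ell}{\ell}>\ell+nd\binom{\nu+\mu+d}{d}.
\end{equation}

Suppose that the conclusion fails for some $f$. By Lemma \ref{section}, there are $a_0$ and $z(a)$ such that the $\nu$-jet of $\mathcal F(a,z(a))$ at $a_0$ vanishes. Given the probe, this jet depends only on the following finite \textit{datum}:
\begin{itemize}
\item the point $a_0$;
\item the Taylor polynomial of degree $\nu$ of $z(a)$;
\item the Taylor polynomials $p_0,\ldots,p_{n-1}$ of degree $\nu+\mu$ of $f$ at the $n$ points $z_i=f_{a_0}^i(z(a_0))$.
\end{itemize}
The space of data has dimension
\[
\ell+d\binom{\nu+\ell}{\ell}+nd\binom{\nu+\mu+d}{d},
\]
whereas the vanishing of the jet imposes $(d+\varkappa)\binom{\nu+\ell}{\ell}$ equations. By \eqref{ineq}, there are more equations than unknowns. It remains to show that a generic probe admits no solution at all.

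Consider the open set of pairs (probe, datum) for which $0<\|a_0\|<1$, the compositions above are defined, the derivatives $Dp_i(z_i)$ are invertible, and the points $v_i=p_i(z_i)$ are distinct. Change the probe only near $(a_0,v_{n-1})$, by adding a polynomial of degree $\nu+\mu$ times a cut-off function. This affects only the last factor in
\[
f_a^n(z(a)+\zeta)=\Phi_a\big(\mathcal G(a,\zeta)\big),\qquad \mathcal G(a,\zeta)=f\circ f_a^{n-1}(z(a)+\zeta),
\]
where $f$ is replaced by the polynomials $p_i$. The map $(a,\zeta)\mapsto(a,\mathcal G(a,\zeta))$ is a local diffeomorphism. So the $(\nu+\mu)$-jet of the left-hand side in $(a,\zeta)$ varies arbitrarily. Since $\varrho$ is a submersion, our equations are submersive with respect to the coefficients of the added polynomial.

This remains true on a product $\mathcal V\times\mathcal K$, where $\mathcal V$ is a neighborhood of the probe and $\mathcal K$ is a compact neighborhood of the datum. For any probe in $\mathcal V$, the solutions in the variables (coefficients, datum) then lie in a manifold whose dimension is smaller than the number of coefficients. So almost every small choice of the coefficients leaves no solution in $\mathcal K$. Hence the probes in $\mathcal V$ that have a solution in $\mathcal K$ form a relatively closed, nowhere dense set. Countably many such products cover all pairs, and this completes the proof.
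\end{demo}

\begin{demo}[Proof of Theorem \ref{thm3}]
Let $\ell>d$. The non-hyperbolic matrices form a semi-algebraic set of codimension one in $J^1$. Applying Lemma \ref{count} to this set for every $n$ gives the second statement.

Let $\ell\ge d$. For each pair $n,j$, apply Lemma \ref{count} to the set $\Sigma$ given by Lemma \ref{codim} with $\varkappa=nd+1$. For a generic probe, every $f$ and almost every $a$, each point of minimal period $n$ is then an isolated fixed point of $f_a^{nj}$, for all $n$ and $j$. So the set of fixed points of every iterate of $f_a$ is compact and discrete, hence finite.
\end{demo}

\end{document}
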